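\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cS}{\mathcal{S}}

\title{Large Caches with Heterogeneous Stationary Requests:\\
Exactness of the Characteristic Time Approximation beyond LRU}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caches are routinely dimensioned with the characteristic time approximation, which replaces the capacity constraint by an eviction timer and then treats each item separately. For the least-recently-used (LRU) policy, this approximation is known to become exact in large caches. For random replacement under non-Poisson requests, and for $q$-LRU and $k$-LRU even under Poisson requests, its exactness in steady state has remained open. We settle these cases by viewing cached items as the idle servers of a many-server system with heterogeneous servers.

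For random replacement in a cache of size $C$, we prove that the error in the long run hit ratio is at most $4/\sqrt C$. This holds for every catalogue and all independent stationary request processes, and the order $1/\sqrt C$ cannot be improved. For $q$-LRU and $k$-LRU, we prove that the error in the hit probability vanishes uniformly over the items. This result covers a class of ergodic request processes that includes Markovian arrival processes and heavy-tailed renewal processes, under conditions on the popularities that allow Zipf laws.
\end{abstract}

\tableofcontents

\section{Introduction}

Processors, databases and content delivery networks all keep a small part of a large catalogue in fast memory. Their speed and operating cost depend on the \emph{hit ratio}, the fraction of requests that find their item in this cache. Predicting the hit ratio is difficult. Items differ in popularity by orders of magnitude, requests for an item come in bursts, and all items compete for the same space.

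The standard tool is the \emph{characteristic time approximation}, also called the time-to-live or Che approximation \cite{Fagin,Che}. It pretends that an item is evicted when a timer expires, and tunes the timer so that the mean number of cached items equals the capacity. Garetto, Leonardi and Martina \cite{GLM} extended it from LRU to random replacement, $q$-LRU and $k$-LRU under renewal requests, and found it accurate in simulations. Gast and Van Houdt \cite{GVH17} refined it for $k$-LRU and put forward the claim that it is asymptotically exact. Their proof covers finite time horizons under Poisson requests.

The obstacle to a steady-state proof is feedback. An LRU cache holds the most recently requested items, so its content is a simple function of the requests and a concentration inequality applies. Under the other policies, past evictions determine the present misses, which in turn cause the next evictions. A unique solution of the timer equation does not exclude persistent oscillations in this loop.

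Our starting point is the analysis of heterogeneous many-server queues by B\"uke, dos Reis and Platonov \cite[Sections 5 and 6]{BRP}, which builds on \cite{BQ}. They follow the measure that describes how idleness is allocated among individual servers. Under random routing, the rest of the system acts on a server only through one scalar $L$, which solves one balance equation. A tagged server of rate $\mu$ is then idle for a fraction $(1+L/\mu)^{-1}$ of the time. A cache has the same structure, if we read ``cached'' for ``idle'', a request for a service completion, and an eviction for the routing of a job. Indeed, $(1+L/\mu)^{-1}$ is the predicted hit probability of an item with Poisson rate $\mu$ under random replacement. We therefore follow the allocation of cache space among individual items and compare it with the allocation produced by a constant scalar. The main work is to show that the two stay close forever when the requests are not Markovian.

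\subsection{Our Contributions}

\subsubsection*{Technical Contributions}
\begin{enumerate}
\item \emph{A Universal Bound for Random Replacement.} Theorem~\ref{thm:random} bounds the error by $4/\sqrt C$, plus an explicit start-up term. It needs only independence, stationarity and finite request rates. Proposition~\ref{prop:sharp} gives an example with error at least $1/(5\sqrt C)$.

\item \emph{Steady-State Exactness for $q$-LRU and $k$-LRU.} Proposition~\ref{prop:list} shows that an LRU list with a general admission rule behaves like a timer. Theorem~\ref{thm:klru} deduces that the approximations of \cite{GLM} for $q$-LRU and of \cite{GVH17} for $k$-LRU are asymptotically exact, uniformly over the items.
\end{enumerate}

\subsubsection*{Practical Contributions and Design Insights}
\begin{enumerate}
\item \emph{Which Traffic Statistics Matter.} Under random replacement, the distribution of the time between two requests for each item determines the long run hit ratio to within $4/\sqrt C$. Correlations between successive inter-request times need not be measured.

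\item \emph{The Length of the Warm-Up Period.} Both theorems hold from any initial content. For a prescribed accuracy in a large cache, it suffices to observe a fixed multiple of $C$ requests under random replacement, and a fixed number of characteristic times under $q$-LRU and $k$-LRU.
\end{enumerate}

\subsection{Notation}\label{sec:notation}

We write $\II(\cdot)$ for an indicator and $|A|$ for the size of a finite set or the length of an interval. Processes are right-continuous, and $x(t-)$ is a left limit. The \emph{age} $a_i(t)$ is the time since the latest request for item $i$. The \emph{gap} of a request for $i$ at time $t$ is $a_i(t-)$.

The Palm measure of the requests for $i$ is $\PP_i^0$, and $G_i$ is the gap of the request at time $0$ under this measure. We use the following standard facts \cite{BB}. If the requests have rate $\lambda_i$, the expectation of a sum over them equals $\lambda_i$ times the time integral of the Palm expectation (Campbell's formula). The age $a_i(0)$ has the non-increasing density $\lambda_i\PP_i^0(G_i>u)$. The successive gaps are stationary under $\PP_i^0$, and they are ergodic if the request process is. Stationary processes independent of item $i$ keep their law and their independence under $\PP_i^0$.

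\section{Literature on Characteristic Time Approximations}

For LRU under independent references, or equivalently Poisson requests, asymptotic exactness goes back to Fagin \cite{Fagin}; see also \cite{FRR}. Non-Poisson requests are treated in \cite{Osogami,LT}. The closest result to ours in the generality of its traffic is that of Jiang, Nain and Towsley \cite{JNT}. They prove exactness for LRU under independent stationary ergodic requests, with convergence rates under regularity conditions.

For random replacement under independent references, the stationary distribution has a product form \cite{Gelenbe}, and large caches are analyzed in \cite{THM,Gallo,GVH15}. For other traffic, fixed point formulas based on inter-request times were proposed and tested in \cite{BH,GLM}. We know of no earlier proof for such traffic. For $k$-LRU, called $h$-LRU in \cite{GVH17}, that paper proves convergence of the transient hit probabilities to a deterministic system whose fixed point is the approximation. Convergence to that fixed point is not established there. New approximations of this type continue to appear, for example for CLOCK policies \cite{WDV}.

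Three of our tools come from other areas. The use of stable polynomials to prove negative correlation is due to Borcea, Br\"and\'en and Liggett \cite{BBL}. Entropy-like potentials are familiar from the competitive analysis of paging \cite{BCLLM}. In Section~\ref{sec:lru} we track the larger of the positive and negative parts of a discrepancy. This device is related to Levin's argument for Volterra equations \cite{Levin} and to the $L^1$ contraction of monotone conservative maps \cite{CT}.

\section{A Cache Model with Heterogeneous Stationary Requests}\label{sec:model}

There are $n$ items of equal size and a cache that holds $C$ of them, where $1\le C<n$.

\begin{assumption}\label{asm:basic}
The request processes of the items are independent stationary simple point processes on $\RR$. Each is non-empty with probability one and has a rate $\lambda_i\in(0,\infty)$.
\end{assumption}

This assumption is in force throughout. It implies that, with probability one, all ages are finite and no two requests coincide. The cache starts at time $0$ with an arbitrary deterministic set of $C$ items. A request is a \emph{hit} if its item is cached just before it, and a \emph{miss} otherwise. With $\Lambda:=\sum_i\lambda_i$, the hit probability of item $i$ and the hit ratio over $(0,t]$ are
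\[
H_i(t):=\frac{\EE[\text{number of hits for $i$ in }(0,t]]}{\lambda_it},
\qquad H(t):=\sum_i\frac{\lambda_i}{\Lambda}H_i(t).
\]

\subsection{Dynamics of the Replacement Policies}

Under \emph{random replacement}, each miss evicts one of the $C$ cached items, chosen uniformly at random, and inserts the requested item.

An \emph{LRU list with admission} holds $C$ items, and each request is either admitted or not. An admitted miss inserts its item and evicts the listed item with the largest age. Other requests leave the set of listed items unchanged.

The \emph{$(k,q)$-LRU policy}, with $k\ge1$ and $0<q\le1$, maintains $k$ such lists, each started full. Every request is independently declared \emph{lucky} with probability $q$. List $1$ admits the lucky requests. List $l\ge2$ admits the lucky requests that are hits in list $l-1$. List $k$ is the cache, and the other lists store only names. The case $k=1$ is $q$-LRU, the case $q=1$ is $k$-LRU, and $k=q=1$ is LRU.

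\subsection{The Characteristic Time Approximation}

For random replacement, the approximation evicts each cached item at a constant rate $L$. Given the requests, item $i$ is then cached with probability $e^{-La_i(t)}$. The rate is the solution of
\begin{equation}\label{eq:L}
\sum_i\EE\big[e^{-La_i(0)}\big]=C,
\quad\text{or equivalently}\quad
\sum_i\lambda_i\big(1-\EE_i^0[e^{-LG_i}]\big)=LC,\quad L>0.
\end{equation}
The first sum decreases continuously and strictly from $n$ to $0$, so the solution exists and is unique. The predicted hit probability is $H_i^*:=\EE_i^0[e^{-LG_i}]$.

For LRU lists, suppose that some requests are \emph{marked}. The \emph{timer list} $B(t)$ with timer $T$ inserts an item at each of its marked requests and removes it when its age reaches $T$. Formally, $i\in B(t)$ if $i$ has a marked request at or before $t$, and all its later gaps up to time $t$, as well as $a_i(t)$, are less than $T$.

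The approximation of $(k,q)$-LRU uses timer lists $B_1,\dots,B_k$. A request is marked for $B_1$ if it is lucky, and for $B_l$, $l\ge2$, if it is lucky and a hit in $B_{l-1}$. The \emph{characteristic times} $T_1,\dots,T_k$ are chosen successively so that
\begin{equation}\label{eq:T}
\EE|B_l(0)|=C,\qquad l=1,\dots,k.
\end{equation}
The predicted hit probability is $H_i^*:=\PP_i^0(i\in B_k(0-))$. For $k$-LRU this is the approximation of \cite{GVH17}, which does not assume independence between the lists. For either policy, we write $H^*:=\sum_i(\lambda_i/\Lambda)H_i^*$.

\section{Random Replacement under Arbitrary Stationary Requests}\label{sec:random}

Let $A(t)$ be the content of the cache. We condition on all the requests and define
\[
x_i(t):=\PP\big(i\in A(t)\mid\text{requests}\big),\qquad
y_i(t):=e^{-La_i(t)},\qquad Y(t):=\sum_iy_i(t).
\]
The vector $x(t)$ is a measure of mass $C$ on the catalogue. It plays the role of the allocation of idleness in \cite{BRP}, and $y(t)$ is the allocation produced by the constant scalar $L$. The evolution of $x(t)$ is not closed, because it involves the covariances between items. Our first result gives their sign.

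\begin{lemma}\label{lem:negative}
For every fixed sequence of requests, every $t\ge0$ and all $i\ne j$, the events $\{i\in A(t)\}$ and $\{j\in A(t)\}$ are non-positively correlated.
\end{lemma}

Since $|A(t)|$ is constant, the covariances of one item with all the others therefore have total absolute value at most $1/4$. This is enough to compare $x$ with $y$ along any trace. Below, $\sum_{(s,i)}$ denotes a sum over the requests in $(0,t]$, where $s$ is the time and $i$ is the item.

\begin{lemma}\label{lem:trace}
For every $L>0$, every $t>0$ and every realization of the requests,
\begin{align}
\frac12\sum_{(s,i)}\big(x_i(s-)-y_i(s-)\big)^2
&\le C+Y(0)-L\int_0^t\big(Y(s)-C\big)\,ds\nonumber\\
&\quad+\frac1C\sum_{(s,i)}\big(1-x_i(s-)\big)\Big(\sum_{j\ne i}y_j(s)-C+e\Big).\label{eq:trace}
\end{align}
\end{lemma}

The feedback of the cache enters the right-hand side only through the factors $1-x_i(s-)$. When $L$ solves \eqref{eq:L}, these multiply an almost centered sum of independent variables. This gives our first main result.

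\begin{theorem}\label{thm:random}
Under random replacement, for all $n>C\ge1$, every initial content and every $t>0$,
\[
|H(t)-H^*|\le\Big(\sum_i\frac{\lambda_i}{\Lambda}\big(H_i(t)-H_i^*\big)^2\Big)^{1/2}
\le\frac4{\sqrt C}+2\sqrt{\frac{C}{\Lambda t}}.
\]
In particular, $\limsup_{t\to\infty}|H(t)-H^*|\le4/\sqrt C$.
\end{theorem}

The request processes may be periodic, long-range dependent or non-ergodic, and each item may have its own law. At this level of generality the bound is optimal up to the constant.

\begin{proposition}\label{prop:sharp}
For every $C\ge1$ there are $2C$ independent Markov-modulated Poisson request processes for which $H^*-H(t)\ge1/(5\sqrt C)$ for all $t>0$.
\end{proposition}

\begin{remark}
The weighted mean in Theorem~\ref{thm:random} cannot be replaced by a maximum. Take Poisson requests, with $C$ items of rate $1$ and one item of rate $1/C$. Exactly one item is missing from the cache, and in steady state it is item $i$ with probability proportional to $1/\lambda_i$. The rare item thus has hit probability $1/2$, while its prediction tends to $(\sqrt5-1)/2$.
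\end{remark}

\section{LRU Policies with Admission Control}\label{sec:lru}

We now consider a sequence of systems with $C\to\infty$. The number of items, the rates and the timers may all depend on $C$.

\subsection{Convergence of the Eviction Age for a Single List}

For an LRU list $A(t)$ with admission, define the \emph{eviction age} $\tau(t):=\max_{i\in A(t)}a_i(t)$. The other items affect a given item only through this scalar. We want to show that it stays close to the timer $T$ of the corresponding timer list. In this subsection we choose the unit of time so that $T=1$.

\begin{assumption}\label{asm:list}
The marked request processes of the items are independent and stationary, and the timer list with timer $1$ satisfies $\EE|B(0)|=C$. There is a constant $K\ge1$ for which the following hold.
\begin{enumerate}
\item The expected number of items with $a_i(0)\le1$ is at most $KC$.
\item For each interval $I\subset[1/2,3/2]$, the expected number of items with $a_i(0)\in I$ whose latest request is marked is at least $|I|C/K$.
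\item For $0\le\delta\le1/2$, the requests with a gap in $[1-\delta,1+\delta]$ have total rate at most $K\delta C$.
\item Call an item \emph{unresolved on} $[t,t']$ if its age is less than $1$ throughout $[t,t']$ and it has no marked request in $(t,t']$. Then
\[
\lim_{R\to\infty}\limsup_{C\to\infty}\frac1C\,\EE[\text{number of items unresolved on }[0,R]]=0.
\]
\end{enumerate}
\end{assumption}

To connect several lists, we must allow the actual admissions to differ slightly from the marks. We say that two rules, each assigning a yes or a no to every request, \emph{agree asymptotically} if for every fixed $W$ the number of items having a request in $[-W,0]$ on which the rules differ is $o(C)$ in probability.

\begin{proposition}\label{prop:list}
Let Assumption~\ref{asm:list} hold. For each $C$, work under $\PP$ or under any one of the measures $\PP_i^0$. Start a full LRU list at time $-s_C$, where $s_C\to\infty$, and suppose that its admissions agree asymptotically with the marks. Then, for every fixed $W$,
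\[
\sup_{-W\le t\le0}|\tau(t)-1|\to0\quad\text{in probability},
\]
and the hits of the LRU list agree asymptotically with those of the timer list.
\end{proposition}

The proof counts two kinds of recently requested items: those wrongly retained by the LRU list, and those wrongly lost by it. A surplus of the first kind forces $\tau<1$, and then no new item of that kind can appear. The second kind behaves symmetrically. Hence the larger of the two counts is almost non-increasing. Parts 2 and 3 of Assumption~\ref{asm:list} prevent the counts from exchanging roles quickly unless the larger one falls, and part 4 then drives both to zero.

\subsection{The Hit Probabilities of Individual Items}

We now fix $k$ and $q$ and give conditions on the primitives of the $(k,q)$-LRU model.

\begin{assumption}\label{asm:profiles}
There is a fixed finite family of stationary ergodic point processes of rate one, called \emph{profiles}. The requests for item $i$ form a copy of one of the profiles, with all times divided by $\lambda_i$. Each profile has the following properties under its Palm measure.
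\begin{enumerate}
\item A gap has a density $f$ with $\sup_{u>0}(u+u^2)f(u)<\infty$.
\item For all $u,u'>0$, there is a positive probability that $k-1$ consecutive gaps shorter than $u$ are followed by a gap longer than $u'$.
\end{enumerate}
\end{assumption}

Renewal processes with gamma, Weibull, lognormal or finite-mean Lomax gaps satisfy this assumption. So does every irreducible Markovian arrival process. Its gap density is bounded and decays exponentially, and the joint density of $k$ consecutive gaps is positive on $(0,\infty)^k$.

\begin{assumption}\label{asm:popularity}
Order the items so that $\lambda_1\ge\dots\ge\lambda_n$, and put $\Lambda(u):=\sum_{i>u}\lambda_i$. There are constants $\theta,\gamma\in(0,1)$ such that, for all large $C$,
\begin{enumerate}
\item $\Lambda((1+\theta)C)\ge\gamma\,\Lambda((1-\theta)C)$, and
\item if $k\ge2$, then $C\lambda_{\lceil(1+\theta)C\rceil}\ge\gamma\,\Lambda((1-\theta)C)$.
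\end{enumerate}
\end{assumption}

The first condition is of the type used for LRU in \cite{JNT}. For Zipf popularities $\lambda_i\propto i^{-z}$ with $z\ge0$, it holds whenever $\limsup C/n<1$. The second condition then also holds if $z>1$ or $\liminf C/n>0$.

\begin{lemma}\label{lem:timers}
Let Assumptions~\ref{asm:profiles} and \ref{asm:popularity} hold, and choose the unit of time so that $\Lambda((1-\theta)C)=C$. Then \eqref{eq:T} has a unique solution, and there is a constant $\bar T$ such that $\theta\le T_l\le\bar T$ for all $l$ and all large $C$. After time is divided by $T_l$, the marks for $B_l$ satisfy Assumption~\ref{asm:list}.
\end{lemma}

Applying Proposition~\ref{prop:list} to one list after another, and then following a tagged item, gives our second main result.

\begin{theorem}\label{thm:klru}
Let Assumptions~\ref{asm:profiles} and \ref{asm:popularity} hold. Under $(k,q)$-LRU, for any initial contents and any horizons $t_C$ with $t_C/T_1\to\infty$,
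\[
\max_{1\le i\le n}|H_i(t_C)-H_i^*|\to0\quad\text{as }C\to\infty.
\]
In particular, $\displaystyle\lim_{C\to\infty}\limsup_{t\to\infty}\max_{1\le i\le n}|H_i(t)-H_i^*|=0$.
\end{theorem}

Thus the large cache limit and the long run limit can be interchanged, which is the step missing from a finite-horizon analysis.

\section{Concluding Remarks}

We have shown that the characteristic time approximation is asymptotically exact in steady state for random replacement, $q$-LRU and $k$-LRU. For random replacement the error has a sharp bound that does not depend on the traffic. For the two LRU variants we prove convergence but give no rate.

Our arguments do not cover FIFO under non-Poisson requests, the CLOCK policies of \cite{WDV}, or the LRU($\mathbf m$) policy of \cite{GVH17}. FIFO will need additional assumptions, because its timer equation can have several roots. For example, if all items are requested with period one, a timer $T$ that is not reset by hits gives occupancy $T/\lceil T\rceil$. When $C=0.7n$, the roots are $0.7$, $1.4$ and $2.1$. In LRU($\mathbf m$), items move between lists in both directions, so the lists cannot be treated one after another. Both problems deserve further study.

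\appendix
\section{Proofs for Theorems}

\subsection{Proofs for Results Presented in Section~\ref{sec:random}}

\begin{proof}[Proof of Lemma~\ref{lem:negative}]
A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. By Hurwitz's theorem, fixing a variable of a stable polynomial at a real value gives a polynomial that is stable or identically zero.

We show by induction over the requests that $g(z):=\EE\prod_{j\in A}z_j$ is stable. Initially $g$ is a monomial. Before a request for $i$, write $g=z_ig_1+g_0$, where $g_0$ and $g_1$ do not involve $z_i$. After the request, the polynomial is
\[
\tilde g=z_ig_1+\frac{z_i}{C}\sum_{j\ne i}\partial_jg_0
=z_i\Big[\sum_jw_j\partial_jg\Big]_{z_i=0},
\]
where $w_i=1$ and $w_j=1/C$ for $j\ne i$. Fix $z$ with all imaginary parts positive. The polynomial $u\mapsto g(z+uw)$ has degree $C$, since its leading coefficient is $g(w)>0$. By stability, all its roots have negative imaginary part. By the Gauss--Lucas theorem, its derivative does not vanish at $u=0$. Hence $\sum_jw_j\partial_jg$ is stable. As $\tilde g(1,\dots,1)=1$, it follows that $\tilde g$ is stable.

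Now set all variables except $z_i$ and $z_j$ to one. This gives a stable polynomial $p_{00}+p_{10}z_i+p_{01}z_j+p_{11}z_iz_j$, whose coefficients form the joint law of the two indicators. Their covariance is $\kappa=p_{00}p_{11}-p_{10}p_{01}$. Suppose that $\kappa>0$ and $\operatorname{Im}z_i>0$. The polynomial vanishes at $z_j=-(p_{00}+p_{10}z_i)/(p_{01}+p_{11}z_i)$, whose imaginary part is $\kappa\operatorname{Im}z_i/|p_{01}+p_{11}z_i|^2>0$. This contradicts stability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
For $0\le x\le1$ and $0<y\le1$, define the truncated relative entropy
\begin{equation}\label{eq:d}
d(x,y):=\max_{v\le1}\{vy-(e^v-1)x\}
=\begin{cases}y\log(y/x)-y+x,&x\ge y/e,\\ y-(e-1)x,&x\le y/e.\end{cases}
\end{equation}
The maximizer is $v(x,y)=\min\{1,\log(y/x)\}$, and $\partial_yd=v(x,y)$. We have
\begin{equation}\label{eq:dbounds}
\tfrac12(x-y)^2\le d(x,y)\le x+y.
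\end{equation}
The upper bound follows from the variational formula. For the lower bound, the first expression in \eqref{eq:d} vanishes with its $y$-derivative at $y=x$, and its second $y$-derivative is $1/y\ge1$. The second expression is at least $(y-x)/2$ when $x\le y/e$, because $e<3$.

Let $\Phi(s):=\sum_jd(x_j(s),y_j(s))$. Between requests, $x$ is constant and $y_j'=-Ly_j$. Since $y\,v(x,y)\ge y-x$ and $\sum_jx_j=C$,
\begin{equation}\label{eq:drift}
\Phi'(s)=-L\sum_jy_j\,v(x_j,y_j)\le-L\big(Y(s)-C\big).
\end{equation}

Now consider a request for item $i$. Let $x$, $y$ and $A$ be the values just before it, and let $m:=1-x_i$. After the request $x_i=y_i=1$, so the $i$th term of $\Phi$ becomes zero. For $j\ne i$, the value $y_j$ is unchanged and $x_j$ becomes $\tilde x_j=x_j-\delta_j$, where
\[
\delta_j=\frac1C\,\PP(j\in A,\ i\notin A\mid\text{requests})=\frac{mx_j+c_j}{C}.
\]
Here $-c_j$ is the conditional covariance of $\II(i\in A)$ and $\II(j\in A)$. Lemma~\ref{lem:negative} gives $c_j\ge0$. Because $|A|=C$, we also have $\sum_{j\ne i}c_j=mx_i$ and $\sum_{j\ne i}\delta_j=m$.

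Put $v_j:=v(\tilde x_j,y_j)$. Using $v_j$ in the variational formula for $d(x_j,y_j)$ gives
\[
d(\tilde x_j,y_j)-d(x_j,y_j)\le\delta_j(e^{v_j}-1).
\]
Write $C\delta_j=m\tilde x_j+(m\delta_j+c_j)$. The terms in parentheses are non-negative and add up to $m^2+mx_i=m$. Since $\tilde x_je^{v_j}\le y_j$ and $e^{v_j}\le e$,
\[
\sum_{j\ne i}\delta_je^{v_j}\le\frac mC\Big(\sum_{j\ne i}y_j+e\Big).
\]
Hence the jump of $\Phi$ at this request is at most
\begin{equation}\label{eq:jump}
-d(x_i,y_i)+\frac{1-x_i}{C}\Big(\sum_{j\ne i}y_j-C+e\Big).
\end{equation}
We integrate \eqref{eq:drift} and add \eqref{eq:jump} over the requests in $(0,t]$. By \eqref{eq:dbounds}, $\Phi(t)\ge0$, $\Phi(0)\le C+Y(0)$ and $d(x_i,y_i)\ge(x_i-y_i)^2/2$. This proves \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $L$ solve \eqref{eq:L}, so that $\EE Y(s)=C$ for all $s$. Define
\[
\Delta^2:=\frac1{\Lambda t}\,\EE\sum_{(s,i)}\big(x_i(s-)-y_i(s-)\big)^2,
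\qquad
\xi_i(s):=\sum_{j\ne i}\big(y_j(s)-\EE y_j(s)\big).
\]
The process $\xi_i$ is independent of the requests for $i$. For each fixed $s$, it has mean zero and variance at most $\sum_j\EE y_j(s)=C$. Conditioning on the requests for $i$, for each $i$ in turn, we obtain
\[
\EE\sum_{(s,i)}\big(1-y_i(s-)\big)\xi_i(s)=0
\quad\text{and}\quad
\EE\sum_{(s,i)}\xi_i(s)^2\le C\Lambda t.
\]
We have $\sum_{j\ne i}y_j(s)-C\le\xi_i(s)$. Therefore, by the Cauchy--Schwarz inequality,
\[
\EE\sum_{(s,i)}\big(1-x_i(s-)\big)\Big(\sum_{j\ne i}y_j(s)-C\Big)
\le\EE\sum_{(s,i)}\big(y_i(s-)-x_i(s-)\big)\xi_i(s)
\le\Delta\sqrt C\,\Lambda t.
\]
Taking expectations in \eqref{eq:trace} and dividing by $\Lambda t$ yields
\[
\frac{\Delta^2}2\le\frac{2C}{\Lambda t}+\frac{\Delta}{\sqrt C}+\frac eC.
\]
Solving this quadratic inequality and using $1+\sqrt{1+2e}<4$, we get
\[
\Delta\le\frac1{\sqrt C}+\sqrt{\frac{1+2e}{C}+\frac{4C}{\Lambda t}}
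\le\frac4{\sqrt C}+2\sqrt{\frac C{\Lambda t}}.
\]
Over the requests for a fixed item $i$, the expected sum of $x_i(s-)$ is $\lambda_itH_i(t)$. By Campbell's formula, the expected sum of $y_i(s-)$ is $\lambda_itH_i^*$. Applying the Cauchy--Schwarz inequality for each item gives $\sum_i(\lambda_i/\Lambda)(H_i(t)-H_i^*)^2\le\Delta^2$. The first inequality in the theorem is Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let each of $2C$ items switch between an active and an inactive state at rate $\sigma$, independently and in stationarity. An active item is requested at rate one, and an inactive item is not requested. Then $\Lambda=C$, and the number $M$ of active items is binomial with parameters $2C$ and $1/2$. At least $(M-C)^+$ active items are outside the cache, so the intensity of misses is at least $(M-C)^+$. For every $t$ and $\sigma$,
\[
1-H(t)\ge\frac{\EE(M-C)^+}{C}=\frac12\binom{2C}{C}4^{-C}\ge\frac1{4\sqrt C}.
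\]
By \eqref{eq:L}, $1-H^*=LC/\Lambda=L$. Put $\ell:=1/(20\sqrt C)$. As $\sigma\to0$, we have $\EE e^{-\ell a_i(0)}\to1/(2+2\ell)<1/2$. Hence $L<\ell$ for small $\sigma$, and the result follows.
\end{proof}

\subsection{Proofs for Results Presented in Section~\ref{sec:lru}}

We first collect the probabilistic estimates needed for Proposition~\ref{prop:list}. The rest of its proof is deterministic.

\begin{lemma}\label{lem:good}
In the setting of Proposition~\ref{prop:list}, for every $\eta>0$ there is an integer $R\ge2$ with the following property. For every integer $W\ge R$ and every $\varepsilon>0$, with probability tending to one, the statements below hold simultaneously for all $-W\le t\le t'\le0$ and $0\le\delta\le1/2$.
\begin{enumerate}
\item[(a)] $\big||B(t)|-C\big|\le\varepsilon C$, and at most $(K+1)C$ items have $a_i(-W)\le1$.
\item[(b)] Each of the intervals $(1-\delta,1)$ and $(1,1+\delta)$ contains the ages at time $t$ of at least $(\delta/K-\varepsilon)C$ items whose latest request is marked.
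\item[(c)] At most $(K\delta(t'-t)+\varepsilon)C$ requests in $(t,t']$ have a gap in $[1-\delta,1+\delta]$.
\item[(d)] If $t+R\le0$, at most $\eta C$ items are unresolved on $[t,t+R]$.
\item[(e)] At most $\varepsilon C$ items have a request in $[-W-2,0]$ whose admission differs from its mark.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (e) is a hypothesis. Choose $R$ so that the upper limit in part 4 of Assumption~\ref{asm:list}, taken for the interval $[0,R-1]$, is less than $\eta$.

For fixed $t$, $t'$ and $\delta$, each count in this proof is a sum of independent contributions from the items. Each contribution lies in $[0,2W+1]$, because the gaps counted in (c) are at least $1/2$. Under $\PP$ the means are $O(C)$, by Assumption~\ref{asm:list} and because ages have non-increasing densities. The variances are therefore $O(C)$, and each count is within $o(C)$ of its mean in probability. Passing to a Palm measure changes the law of only one bounded contribution. Hence the same conclusion holds under that measure, and it holds simultaneously over a finite grid of mesh $u$ for $t$, $t'$ and $\delta$.

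It remains to interpolate. For (a), the size of $B$ decreases only when a timer expires. The number of expirations in a grid cell is at most the number of items with age in $[1-u,1)$ at its left end, and this has mean at most $uKC$. Inside the cell, $|B|$ is at least its left-end value minus this number, and at most its right-end value plus this number.

For (b), an item whose age at the next grid time lies in $(1+u,1+\delta)$ has the same latest request at time $t$, and its age then lies in $(1,1+\delta)$. The same applies to $(1-\delta+u,1)$ and $(1-\delta,1)$. We also round $\delta$ down to the grid. For (c), we enlarge $(t,t']$ and $\delta$ to the grid. These operations change the bounds by $O(uC)$, so it suffices to take $u$ small. For (d), the interval $[t,t+R]$ contains an interval of length $R-1$ with integer endpoints.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
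Fix a positive integer $W_0$ and $0<\eta<1/(20K)$, and take $R$ from Lemma~\ref{lem:good}. Define, in this order,
\[
r:=\frac{\eta}{K^2R},\qquad J:=\lceil8K^2R\rceil+1,\qquad
\zeta:=2^{-J-3}r,\qquad W:=W_0+2R\Big\lceil\frac{K+2}{\zeta}\Big\rceil.
\]
Choose $\varepsilon>0$ with $\varepsilon\le\zeta/2$ and $(6K^2W+1)\varepsilon\le\eta$. Let $C$ be so large that $1/C\le\varepsilon$ and $s_C>W+2$. We work on $[-W,0]$ and on the event of Lemma~\ref{lem:good}, and call the items in (e) \emph{exceptional}. With probability one, no gap equals $1$, by part 3 of Assumption~\ref{asm:list}. By independence and stationarity, we may also assume that the request times and the times at which an age reaches $1$ are all distinct.

\medskip\noindent\emph{Step 1: The two discrepancy counts.}
Let $\alpha_i(t)$ and $\beta_i(t)$ indicate that $i$ was in $A$ and in $B$, respectively, just after its latest request. Until the first request for $i$ after the start, let $\alpha_i$ indicate its initial membership. The earliest of the latest-request times of the listed items is $t-\tau(t)$. It is non-decreasing in $t$, and it passes the latest-request time of an item when that item is evicted. Hence
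\begin{equation}\label{eq:flags}
\II(i\in A(t))=\alpha_i(t)\,\II(a_i(t)\le\tau(t)),\qquad
\II(i\in B(t))=\beta_i(t)\,\II(a_i(t)<1).
\end{equation}
Among the non-exceptional items with age less than $1$, let $\cS^+(t)$ consist of those with $\alpha_i>\beta_i$, and $\cS^-(t)$ of those with $\alpha_i<\beta_i$. Put
\[
D:=\frac{|\cS^-|-|\cS^+|}{C},\qquad
V:=\frac{\max\{|\cS^+|,|\cS^-|\}}{C}.
\]

An item can enter one of these sets only at one of its own requests. Let this request have time $t$ and gap $g$. It must be unmarked, since a marked request for a non-exceptional item sets $\alpha_i=\beta_i=1$. An entry into $\cS^+$ is a hit in $A$ and a miss in $B$. If $g<1$, the item was then already in $\cS^+$ by \eqref{eq:flags}. An entry into $\cS^-$ is a hit in $B$ and a miss in $A$. If $g\le\tau(t-)$, the item was then already in $\cS^-$. Therefore
\begin{equation}\label{eq:entry}
\text{an entry into $\cS^+$ needs }1<g\le\tau(t-),\qquad
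\text{an entry into $\cS^-$ needs }\tau(t-)<g<1.
\end{equation}
An item cannot move directly between the sets, because items in $\cS^+$ are outside $B$ and items in $\cS^-$ are outside $A$. So entries and exits occur one at a time.

\medskip\noindent\emph{Step 2: The difference of the counts controls the eviction age.}
Let
\[
Z:=\frac1C\sum_i\alpha_i\big(\II(a_i\le\tau)-\II(a_i<1)\big).
\]
By \eqref{eq:flags}, $C-|B|=CZ+\sum_i(\alpha_i-\beta_i)\II(a_i<1)$. Statements (a) and (e) then give $|Z-D|\le2\varepsilon$. Since $Z>0$ requires $\tau\ge1$ and $Z<0$ requires $\tau<1$,
\begin{equation}\label{eq:sign}
D>2\varepsilon\ \Longrightarrow\ \tau\ge1,\qquad
D<-2\varepsilon\ \Longrightarrow\ \tau<1.
\end{equation}
The non-zero terms of $Z$ all have the same sign. They include every non-exceptional item counted in (b) on the appropriate side of $1$, with $\delta=\min\{|\tau-1|,1/2\}$. Hence $|Z|\ge\delta/K-2\varepsilon$, and
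\begin{equation}\label{eq:tau}
\min\{|\tau-1|,1/2\}\le K(|D|+4\varepsilon).
\end{equation}

\medskip\noindent\emph{Step 3: The larger count is almost non-increasing.}
The process $V$ increases only when an item enters a set that is at least as large as the other. By \eqref{eq:entry} and \eqref{eq:sign}, this needs $|D(t-)|\le2\varepsilon$. By \eqref{eq:entry} and \eqref{eq:tau}, the gap of that request is then within $6K\varepsilon$ of $1$. By (c), the upward jumps of $V$ on $[-W,0]$ add up to at most $(6K^2W+1)\varepsilon\le\eta$.

Since $V(-W)\le K+1$ by (a), the downward jumps add up to at most $K+2$. By the choice of $W$, there is an interval $[t_0,t_0+2R]\subset[-W,-W_0]$ such that the downward jumps in $(t_0,t_0+2R]$ add up to at most $\zeta$.

\medskip\noindent\emph{Step 4: We have $V\le4\eta$ somewhere in this interval.}
Suppose first that $|D|\le r$ throughout $[t_0,t_0+R]$. Then $|\tau-1|\le2Kr$ there, by \eqref{eq:tau}. By \eqref{eq:entry} and (c), there are at most $(2K^2rR+\varepsilon)C\le3\eta C$ entries in $(t_0,t_0+R]$. An item that stays in $\cS^+\cup\cS^-$ throughout an interval is unresolved on it. So (d) gives $V(t_0+R)\le4\eta$.

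Otherwise, $|D(t_1)|>r$ for some $t_1\in[t_0,t_0+R]$. We claim that $|D|>2\varepsilon$ throughout $[t_1,t_1+R]$. If not, let $t_2\le t_1+R$ be the first time after $t_1$ at which $|D|\le2\varepsilon$. For $0\le j\le J$, define
\[
r_j:=2^{-j}r\ge8\zeta,\qquad u_j:=\sup\{t\in[t_1,t_2]:|D(t)|>r_j\}.
\]
Then $u_0\le\dots\le u_J\le t_2$ and $|D(u_j)|>r_j-1/C$, and $|D|\le r_j$ on $[u_j,t_2]$. For $j<J$, the process $|D|$ thus falls by at least $r_j/2-\varepsilon$ during $(u_j,u_{j+1}]$.

Each downward step of $|D|$ is either an exit from the larger set, which lowers $V$ by $1/C$, or an entry into the smaller set. By \eqref{eq:entry} and \eqref{eq:tau}, the entries during $(u_j,u_{j+1}]$ have gaps within $2Kr_j$ of $1$. Using Step 3 and (c),
\[
\frac{r_j}2-\varepsilon\le\zeta+2K^2r_j(u_{j+1}-u_j)+\varepsilon.
\]
As $\zeta+2\varepsilon\le r_j/4$, this gives $u_{j+1}-u_j\ge1/(8K^2)$. Summing over $j$ yields $t_2-t_1\ge J/(8K^2)>R$, a contradiction.

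By the claim, and since $D$ moves in steps of size $1/C\le\varepsilon$, the same set is strictly larger throughout $[t_1,t_1+R]$. Every exit from it lowers $V$, so there are at most $\zeta C$ exits. By (d), at most $\eta C$ items stay in it throughout. Hence $V(t_1)\le\eta+\zeta\le4\eta$.

\medskip\noindent\emph{Step 5: Conclusion.}
Steps 3 and 4 give $|D|\le V\le5\eta$ on $[-W_0,0]$. By \eqref{eq:tau}, $|\tau-1|\le6K\eta$ on this interval. Consider a non-exceptional item that is outside $\cS^+\cup\cS^-$ at time $-W_0$ and has no request in $(-W_0,0]$ with a gap within $6K\eta$ of $1$. By \eqref{eq:entry} it enters neither set. By \eqref{eq:flags}, its requests in $(-W_0,0]$ have the same outcomes in $A$ and $B$. By (c) and (e), the other items number at most $(10\eta+6K^2W_0\eta+2\varepsilon)C$. Since $\eta$ can be taken arbitrarily small for each $W_0$, both assertions follow.
\end{proof}

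\begin{proof}[Proof of Lemma~\ref{lem:timers}]
We repeatedly use the following \emph{burst property}. If $l$ lucky requests for an item fall in an interval shorter than each of $T_1,\dots,T_{l-1}$, then the last of them is marked for $B_1,\dots,B_l$. This follows by induction on $l$, since the item cannot leave $B_1,\dots,B_{l-1}$ between two requests in that interval. We also use that a profile remains ergodic when its points are independently declared lucky.

\medskip\noindent\emph{Existence and uniqueness.}
Suppose that $T_1,\dots,T_{l-1}>0$ are given. By the burst property and part 2 of Assumption~\ref{asm:profiles}, requests that are marked for $B_l$ and followed by a gap longer than any given number have positive rate. By ergodicity, they occur with probability one. Let $M_i$ be the maximum of $a_i(0)$ and of the gaps of the requests between the latest marked request and time $0$. Then $i\in B_l(0)$ if and only if $M_i<T_l$. The variable $M_i$ is positive and finite. It has no atoms, since ages and gaps have densities. It charges every open interval of $(0,\infty)$, since $M_i=a_i(0)$ when the latest request is marked. Hence $\EE|B_l(0)|$ increases continuously and strictly from $0$ to $n$ as a function of $T_l$.

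\medskip\noindent\emph{Bounds on the timers.}
The normalization $\Lambda((1-\theta)C)=C$ and the ordering of the rates give
\begin{equation}\label{eq:rates}
\sum_i\min\{1,\lambda_i\}\le2C,\qquad \lambda_i\le1/\theta\quad\text{for }i\ge C.
\end{equation}
Since $\PP(i\in B_l(0))\le\min\{1,\lambda_iT_l\}$, we have $C\le(1-\theta)C+T_lC$. Thus $T_l\ge\theta$.

Let $p(u)$ be the minimum over the profiles of the probability of a lucky request in an interval of length $u$. This function is concave, non-decreasing and tends to one, and $\PP(i\in B_1(0))\ge p(\lambda_iT_1)$. Choose $b$ with $p(b)>1/(1+\theta)$. By \eqref{eq:T}, every $i>(1+\theta)C$ has $\lambda_iT_1<b$. Concavity and part 1 of Assumption~\ref{asm:popularity} then give $C\ge(p(b)/b)\,T_1\gamma C$, which bounds $T_1$.

For $l\ge2$, part 2 of Assumption~\ref{asm:popularity} gives $\lambda_i\ge\gamma$ for $i\le\lceil(1+\theta)C\rceil$. By ergodicity, there is a $b'$ such that, with probability greater than $1/(1+\theta)$, an interval of length $b'$ of any profile contains $k$ lucky requests spanning less than $\gamma\theta$. If $T_l\ge b'/\gamma$, the burst property would give $\EE|B_l(0)|>C$. Hence all timers lie in a fixed interval $[\theta,\bar T]$. Dividing time by $T_l$ therefore changes the estimates below only by constants.

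\medskip\noindent\emph{Parts 1 and 3 of Assumption~\ref{asm:list}.}
Part 1 follows from $\PP(a_i(0)\le T_l)\le\min\{1,\lambda_i\bar T\}$ and \eqref{eq:rates}. The requests for $i$ with a gap in $du$ have rate $\lambda_i^2f(\lambda_iu)\,du$, where $f$ is the gap density of its profile. By Assumption~\ref{asm:profiles}, $\lambda_i^2f(\lambda_iu)$ is at most a constant times $\min\{\lambda_i/u,1/u^2\}$. For $u\ge\theta/2$, the sum over $i$ is $O(C)$ by \eqref{eq:rates}. This proves part 3.

\medskip\noindent\emph{Part 2.}
For $I\subset[0,2\bar T]$, Campbell's formula shows that the expected count is at least
\[
|I|\sum_i\lambda_i\,\PP_i^0(\text{the request at $0$ is marked and the next gap exceeds }2\bar T).
\]
For $i\ge C$, the next gap exceeds $2\bar T$ whenever the corresponding profile gap exceeds $2\bar T/\theta$. When $l=1$, the probability is therefore bounded below by a positive constant for these items, and their total rate is at least $\gamma C$. When $l\ge2$, we use the items $C\le i\le\lceil(1+\theta)C\rceil$, whose total rate is at least $\gamma\theta C$. For them the request at $0$ is marked if it and the previous $k-1$ requests are lucky and are separated by profile gaps shorter than $\gamma\theta/k$. Part 2 of Assumption~\ref{asm:profiles} again gives a positive lower bound.

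\medskip\noindent\emph{Part 4.}
Fix $b\ge1$. By \eqref{eq:rates}, at most $2C$ items have $\lambda_i>b$. If such an item has no marked request in $(0,\theta)$, its profile has fewer than $k$ lucky requests in an interval of length $b\theta$. The probability of this tends to zero as $b\to\infty$.

The remaining items have total rate at most $2bC$. If one of them has age less than $T_l$ throughout $[0,RT_l]$, it has a request in $(-T_l,0]$ followed by $\lfloor R\rfloor$ gaps of length at most $T_l$. By Campbell's formula, the expected number of such items is at most $2b\bar TC$ times the largest Palm probability that $\lfloor R\rfloor$ consecutive gaps of a profile are at most $b\bar T$. The gaps are ergodic and unbounded, so this probability tends to zero as $R\to\infty$. Letting $R\to\infty$ and then $b\to\infty$ proves part 4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klru}]
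We use the unit of time of Lemma~\ref{lem:timers}, so that $t_C\to\infty$. Let $\pi_i(s)$ be the $\PP_i^0$-probability of a hit at time $0$ when the lists are started at time $-s$. Campbell's formula gives $H_i(t)=t^{-1}\int_0^t\pi_i(s)\,ds$. It suffices to show that
\begin{equation}\label{eq:goal}
\pi_{i_C}(s_C)-H_{i_C}^*\to0\quad\text{for all items }i_C\text{ and all }s_C\to\infty.
\end{equation}
Indeed, \eqref{eq:goal} implies that for each $\rho>0$ there is an $S$ with $|\pi_i(s)-H_i^*|\le\rho$ for all $i$, all $s\ge S$ and all large $C$. Then $|H_i(t_C)-H_i^*|\le\rho+S/t_C$.

Write $i=i_C$ and work under $\PP_i^0$. The admissions of list $1$ equal the marks for $B_1$. If the hits of list $l-1$ agree asymptotically with those of $B_{l-1}$, then the admissions of list $l$ agree asymptotically with the marks for $B_l$. By Lemma~\ref{lem:timers} and induction, Proposition~\ref{prop:list} applies to every list. Let $\tau_l$ be the eviction age of list $l$. For all fixed $W\ge1$ and $0<\delta<1/2$, with probability tending to one,
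\begin{equation}\label{eq:bands}
(1-\delta)T_l\le\tau_l(t)\le(1+\delta)T_l
\quad\text{for all }l\le k\text{ and }-W\le t\le0.
\end{equation}

Fix $\rho>0$. Choose $b$ so that, with Palm probability at least $1-\rho$, each profile has $k$ lucky requests in $(-b\theta/2,0)$. Suppose first that $\lambda_i>b$. With probability at least $1-\rho$, item $i$ then has $k$ lucky requests in $(-\theta/2,0)$. On \eqref{eq:bands} every eviction age is at least $\theta/2$, so by \eqref{eq:flags} the burst property holds for the LRU lists as well. The request at time $0$ is then a hit in both systems.

Suppose next that $\lambda_i\le b$. By ergodicity, choose $J$ so that, with Palm probability at least $1-\rho$, one of $J$ consecutive gaps of any profile exceeds $2b\bar T$. Take $W=2\bar TJ+1$. As $uf(u)$ is bounded, a given gap lies in $[(1-\delta)T_l,(1+\delta)T_l]$ with probability at most a constant times $\log\frac{1+\delta}{1-\delta}$, whatever $\lambda_i$ is. Choose $\delta$ so that, with probability at least $1-\rho$, the last $J$ gaps up to time $0$ avoid all $k$ of these intervals.

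On these two events and \eqref{eq:bands}, consider the latest request for $i$ at or before time $0$ whose gap exceeds $2\bar T$. It lies in $(-W,0]$ and is a miss in every list of both systems. Whenever the outcomes of a request agree in all lists, its admissions agree with its marks, and so the memberships just after it agree. If the next gap avoids the $k$ intervals, then \eqref{eq:flags} shows that the next outcomes also agree. By induction, the outcomes agree at time $0$.

In both cases $|\pi_i(s_C)-H_i^*|\le2\rho+o(1)$, and $b$, $J$, $W$ and $\delta$ do not depend on $C$ or $i$. This proves \eqref{eq:goal} and the first assertion. The second follows because $t_C$ may grow arbitrarily fast.
\end{proof}

\end{document}
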